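# Optimal convergence rates for repeated games with a leaked random source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice plays a repeated zero-sum game. Her only randomness is an i.i.d. source $X$, about which her opponent receives a leak $Y$. Valizadeh and Gohari determined the limit of the $n$-stage max-min value and later proved convergence at rate $O(n^{-1/4}\sqrt{\log n})$. We prove that the rate is $O(n^{-1/2})$ in all cases, and $O(\log n/n)$ for all but finitely many values of $H(X|Y)$. Both bounds are attained. If Alice knows the leak, the second rate improves to $O(1/n)$, and at the exceptional values we find the exact coefficient of $n^{-1/2}$.

## 1. Introduction

### The model

All alphabets are finite, logarithms are natural, and payoffs $u(a,b)$ lie in $[0,1]$. The pairs $(X_t,Y_t)$ are i.i.d. copies of $(X,Y)$. At stage $t$, Alice's action $A_t$ is a deterministic function of $(X^t,A^{t-1},B^{t-1})$. Bob's action $B_t$ is a possibly random function of $(Y^t,A^{t-1},B^{t-1})$. Write $u_t=u(A_t,B_t)$ and
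$$v_n=\max_{\text{Alice}}\ \min_{\text{Bob}}\ \frac1n\,\mathbb E\sum_{t=1}^n u_t .$$

For a mixed action $p$, let $U(p)=\min_b u(p,b)$. Let $\Phi$ be the least concave majorant on $[0,\infty)$ of $x\mapsto\max\{U(p):H(p)\le x\}$. Put
$$h=H(X|Y),\qquad w=\Phi(h),\qquad R_n=n(w-v_n).$$
If $h=0$, a pure action secures $w$, so we assume $h>0$.

Call Alice *informed* if $Y$ is a function of $X$. This covers the model without leakage and the model in which she also observes the leak.

### Previous results

Following Neyman and Okada [1], Gossner and Vieille [2] proved $v_n\to w$ when there is no leak. Valizadeh and Gohari [3] proved $v_n\to w$ and $R_n\ge0$ in general. They noted that observing $Y$ does not change the limit.

The best rate I know of is in their sequel [4]:
$$w-v_n=O\big(n^{-1/4}\sqrt{\log n}\big).$$
In the *non-causal* variant, the players receive $X^n$ and $Y^n$ before play starts. For that variant, [4] obtains $O(\sqrt{\log n/n})$, and exponential convergence when $h$ exceeds the entropy of an optimal mixed action.

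### New results

The function $\Phi$ is piecewise linear with finitely many pieces (Lemma 4). Let $\lambda_-\ge\lambda_+\ge0$ be its left and right slopes at $h$. Call $h$ a *corner* if $\lambda_->\lambda_+$.

**Theorem 1.** Suppose $h$ is not a corner.

(a) $R_n=O(\log n)$.

(b) If Alice is informed, or if $\Phi'(h)=0$, then $R_n=O(1)$.

Let $\imath=-\log P(X|Y)$, and let $\imath_t$ be its value at stage $t$. Put
$$\sigma_1^2=\operatorname{Var}\mathbb E[\imath\mid Y],\qquad \sigma_2^2=\mathbb E\operatorname{Var}(\imath\mid Y),\qquad s(p)^2=\operatorname{Var}_{A\sim p}\log p(A).$$
At a corner, the set $\mathcal P^*=\{p:H(p)=h,\ U(p)=w\}$ is nonempty and compact. Let $s_-$ and $s_+$ be the minimum and maximum of $s(p)$ on it. Let $d$ be the distance from $\sigma_2$ to $[s_-,s_+]$.

**Theorem 2.** Suppose $h$ is a corner, and put $c_*=(\lambda_--\lambda_+)\sqrt{2/\pi}$. Then
$$c_*\sqrt{\sigma_1^2+d^2}\ \le\ \liminf_n\frac{R_n}{\sqrt n}\ \le\ \limsup_n\frac{R_n}{\sqrt n}\ \le\ c_*\sqrt{\sigma_1^2+\sigma_2^2+s_-^2}.$$
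If Alice is informed, or $\sigma_2=0$, or $s_+=0$, then
$$v_n=w-c_*\sqrt{(\sigma_1^2+d^2)/n}+o(n^{-1/2}).$$

For example, take matching pennies with payoffs $0,1$. Let $X$ be uniform on four symbols, revealed to Bob with probability $1/2$ and erased otherwise. Then $v_n=\frac12-(1+o(1))/\sqrt{2\pi n}$.

The logarithm in Theorem 1 is necessary. Let $G_0$ be the game with rows $\{0,1,2\}$, columns $\{1,2\}$, and payoffs $u(0,b)=\frac14$ and $u(a,b)=\mathbf 1\{a=b\}$ for $a\ne0$.

**Theorem 3.** In $G_0$, take any source such that $0<h<\log 2$ and $\imath$ is not a function of $X$. Then $R_n=\Theta(\log n)$. Moreover, strategies that ignore Bob's actions secure at most $w-\Omega(n^{-1/2})$.

So knowing the leak does help at second order: in $G_0$ it reduces the total loss from $\Theta(\log n)$ to $O(1)$. The max-min strategies of [2–4] ignore Bob's actions, so no refinement of their analysis could give Theorem 1.

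All upper bounds on $R_n$ are proved against a Bob who sees $Y^n$ in advance. They therefore hold in the non-causal variant too. Sections 6 and 7 show that the orders $\sqrt n$ and $\log n$ are also attained there.

Two questions remain open. Theorem 2 does not give the exact constant in every uninformed case, and I do not classify all games in which the logarithm is necessary.

### Method

Alice does not know how much secret randomness she holds, because that depends on $Y$. She therefore overspends it on purpose. If Bob exploits her, the fall in her payoff tells her that the randomness has run out. If he does not, she earns more than $w$ per stage.

The proofs use several classical ideas:

- the second-moment proof of the leftover hash lemma, as in [3];
- random tree codes, as in streaming source coding [5];
- Page's change detection rule [6];
- the interval algorithm of Han and Hoshi [7].

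The matching of variances in Theorem 2 is analogous to a phenomenon in random number conversion [8].

Constants $c,C>0$ depend only on the game and the source, and may change from line to line. In the upper bounds we may assume that Bob is deterministic.

## 2. Two tools

**Lemma 4.** The function $\Phi$ is nondecreasing and has finitely many linear pieces. There is a mixed action $p^-$ and, if $\lambda_+>0$, a mixed action $p^+$, with $H(p^-)<h<H(p^+)$ and
$$U(p^\pm)=w+\lambda_\pm\big(H(p^\pm)-h\big).\tag{1}$$
At a corner, $\mathcal P^*\neq\emptyset$.

*Proof.* Let $\mathcal V$ be the finite set of vertices of the polytopes $\{p:U(p)=u(p,b)\}$. It contains the pure actions. Let $\Psi$ be the least nondecreasing concave function on $[0,\infty)$ with $\Psi(H(v))\ge U(v)$ for all $v\in\mathcal V$.

On each polytope, $U$ is linear and $H$ is concave. Hence $U(p)\le\Psi(H(p))$ for all $p$, and $\Phi\le\Psi$. Conversely, $\Phi$ is concave and nonnegative, hence nondecreasing, so $\Psi\le\Phi$.

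The left endpoint and all corners of the graph of $\Psi$ have the form $(H(v),U(v))$, and its last piece is flat. The claims follow. ∎

### Tree codes

Fix a block of $m$ source pairs, reindexed as $1,\dots,m$. A *design* consists of:

- integers $0\le r_0\le\dots\le r_T\le m$;
- finitely supported distributions $p_1,\dots,p_T$;
- kernels $Q_t(\cdot\mid F_t)$, where $F_t=(X_{r_{t-1}+1},\dots,X_{r_t})$, satisfying

$$\mathbb E[Q_t(\cdot\mid F_t)\mid Y^m]=p_t.\tag{2}$$

A step is *plain* if $Q_t\equiv p_t$.

Draw a *code* $f$ by choosing all values $f_t(x^{r_t})$ independently, each from $Q_t$ evaluated at the corresponding value of $F_t$. The outputs are $O_t=f_t(X^{r_t})$. The *reserve* is
$$S_t=\sum_{j\le r_t}\imath_j+\sum_{j\le t}\log p_j(O_j).$$
Alice will always use a fixed code, known to Bob. We compare three laws.

- $\mathbb P_f$ is the law for a fixed code.
- $\bar{\mathbb P}$ is its average over codes. Under it, $S$ has independent increments, and $S_t$ has mean $\mu_t=r_th-\sum_{j\le t}H(p_j)$.
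- $\mathbb P^\circ$ is the ideal law. Under it, the $O_t\sim p_t$ are independent of each other and of the source.

Let $\mathcal G_t$ be generated by $O^t$, all the $Y$'s, and all the $X$'s outside the block. A *test at step $t$* is a function $\phi_t$ of these variables such that $|\phi_t|\le1$ and its average over $O_t\sim p_t$ is zero for all values of its other arguments. Tests may depend on $f$.

**Lemma 5.** Let $G$ be an event defined in terms of $(X^{r_{t-1}},Y^m,O^{t-1})$ on which $S_{t-1}\ge K$. There is a number $\beta_t(f)$, with mean at most $|\operatorname{supp}p_t|^{1/2}e^{-K/2}$ over codes, such that every test satisfies
$$|\mathbb E_f[\mathbf 1_G\phi_t]|\le\beta_t(f).$$

*Proof.* Let $e_a$ denote a unit vector. For $y=y^m$ and $o=o^{t-1}$, define
$$v_{y,o}=\sum_{x=x^{r_t}}P(x|y)\,\mathbf 1\{G,\ O^{t-1}=o\}\,(e_{f_t(x)}-p_t),\qquad \beta_t(f)=\sum_{y,o}P(y)\|v_{y,o}\|_1 .$$
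The bound on tests follows by conditioning on the source outside the block.

Now fix $f_1,\dots,f_{t-1}$. The indicator does not involve $F_t$. By (2), replacing $p_t$ with $Q_t(\cdot\mid F_t)$ leaves $v_{y,o}$ unchanged. The summands are then independent and centered under the choice of $f_t$.

On $G$ we have $P(x|y)\le e^{-K}\mathbb P^\circ(o)$. So the mean of $\|v_{y,o}\|_2^2$ is at most
$$\sum_xP(x|y)^2\,\mathbf 1\{G,\ O^{t-1}=o\}\le e^{-K}\,\mathbb P^\circ(o)\,\mathbb P_f(o|y).$$
Apply Cauchy–Schwarz, and use $\sum_o\sqrt{\mathbb P^\circ(o)\mathbb P_f(o|y)}\le1$. ∎

Let $\theta=\min\{t\ge0:S_t<K\}\wedge T$. Apply the lemma with $G=\{\theta\ge t\}$, and put $\beta=\sum_t\beta_t$. For all tests and every $(\mathcal G_t)$-stopping time $\tau$,
$$\Big|\mathbb E_f\sum_{t\le\theta}\phi_t\Big|\le\beta(f),\tag{3}$$
$$\mathbb P_f(\tau\le\theta)\le\mathbb P^\circ(\tau\le T)+\beta(f).\tag{4}$$
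To obtain (4), apply (3) to the increments of $\psi_t=\mathbb P^\circ(\tau\le T\mid\mathcal G_t)$, and note that $\psi_\theta=1$ on $\{\tau\le\theta\}$.

## 3. Proof of Theorem 1(a)

Write $\lambda=\Phi'(h)$.

First suppose $\lambda=0$. Then $U(p^-)=w$. Alice plays the outputs of a plain design with $r_t=t$ and $p_t=p^-$. Apply Lemma 5 with $G=\{S_{t-1}\ge\mu_{t-1}/2\}$ and the test $u_t-u(p^-,B_t)$. Her expected loss at stage $t$ is at most $\beta_t(f)+\mathbb P_f(G^c)$. By Hoeffding's inequality, this has mean at most $Ce^{-ct}$ over codes. Some code therefore gives $R_n=O(1)$. This also proves the zero-slope case of (b).

Now suppose $\lambda>0$. Put $H_\pm=H(p^\pm)$ and $\eta=(U(p^+)-w)/2>0$.

### The strategy

Play consists of phases. *Phase $m$* is the procedure Alice follows if a new phase starts with $m\ge m_0$ stages left. It uses the last $m$ source symbols as its block. When a phase ends with fewer than $m_0$ stages left, she finishes arbitrarily. Set
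$$K=C_1\log m,\quad r=\lceil2K/h\rceil,\quad T=m-r,\quad t^*=m-\lceil m^{2/3}\rceil,\quad k=\Big\lceil t^*\frac{H_+-h}{H_+-H_-}\Big\rceil .$$

Alice plays a fixed action for $r$ stages. She then plays the outputs of the plain design with $r_t=r+t$, where $p_t=p^-$ for $t\le k$ and $p_t=p^+$ for $t>k$.

Index payoffs within the phase by steps of the code. An *alarm* occurs at the first step $\tau$ such that
$$\sum_{j=s+1}^{\tau}(w+\eta-u_j)>K\quad\text{for some }s\text{ with }k\le s<\tau .$$
The phase ends after step $\tau\wedge T$.

Let $E_m$ be the event that phase $m$ is started. It is determined by $(Y^n,X^{n-m})$, so it lies in $\mathcal G_0$. Put $\tau=\infty$ off $E_m$.

### Bad events

Let $\mathrm{Bad}_m$ be the union of the following three events.

1. $\theta\notin[m-2m^{2/3},\,T-1]$.
2. Some interval of the block has $\sum_j(\lambda(\imath_j-h)-\eta)>K$.
3. $\tau\le\theta$.

For $t\le k$ we have $\mu_t-K\ge c(r+t)$. For $t\ge k$,
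$$\mu_t=rh+(t^*-t)(H_+-h)+O(1).$$
Thus, for large $m$, we have $\mu_t-K\ge cm^{2/3}$ when $k\le t\le m-2m^{2/3}$, and $\mu_{T-1}\le-cm^{2/3}$. By Hoeffding's inequality, the first event has $\bar{\mathbb P}$-probability at most $Cm(e^{-cK}+e^{-cm^{1/3}})$.

In the second event, an interval of length $l$ contributes at most $\exp(-c(K+\eta l)^2/l)\le e^{-4c\eta K}$.

Under $\mathbb P^\circ$, each term $w+\eta-u_j$ with $j>k$ has conditional mean at most $-\eta$. The same calculation with Azuma's inequality gives $\mathbb P^\circ(\tau\le T)\le m^2e^{-cK}$. Inequality (4) now controls the third event.

Choose $C_1$ large, and then $m_0\ge2^{12}$ large. For each $m\geq m_0$ we can then fix a code such that
$$\beta(f)\le m^{-3},\qquad\mathbb P_f(\mathrm{Bad}_m)\le m^{-3}\tag{5}$$
against every strategy of Bob. One code works for all of Bob's strategies because $\beta(f)$ and the first two events do not depend on him.

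### Accounting

At each stage define the adjusted payoff $\pi=u-w-\lambda(\imath-h)$. Its sum over the whole game has expectation $\mathbb E\sum u_t-nw$.

For phase $m$, put
$$\phi_t^m=\mathbf 1_{E_m}\mathbf 1\{t\le\tau\}\Big[u_t-u(p_t,B_t)+\lambda\big(\log p_t(O_t)+H(p_t)\big)\Big].$$
This is a bounded multiple of a test. By (1), at every step that is played,
$$\pi_t\ge\phi^m_t-\lambda(S_t-S_{t-1}).$$

Suppose phase $m$ is started and is not bad. Then $k\le\theta<\tau\wedge T$ and $S_\theta<K$. Sum $\pi$ over the three parts of the phase.

- The first $r$ stages contribute at least $-CK$.
- Steps $1,\dots,\theta$ contribute at least $\sum_{t\le\theta}\phi_t^m-\lambda K$, because $S_0\ge0$.
- On the remaining steps, the alarm rule gives $\sum(u-w-\eta)\ge-K-1$. The absence of the second bad event gives $\sum(\eta-\lambda(\imath-h))\ge-K$. So these steps contribute at least $-2K-1$.

Such a phase leaves $m'\le2m^{2/3}\le m^{3/4}$ stages. Hence $\log m\le4(\log m-\log\max(m',1))$. By telescoping, the sum of $\log m$ over all such phases is at most $4\log n$.

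In a bad phase, both $\sum\pi$ and $\sum_{t\le\theta}\phi_t^m$ are $O(m)$. Writing $\theta_m$ for the $\theta$ of phase $m$, we obtain on every play
$$\sum_{\text{all stages}}\pi\ \ge\ \sum_{m=m_0}^n\Big(\sum_{t\le\theta_m}\phi_t^m-Cm\,\mathbf 1_{\mathrm{Bad}_m}\Big)-C\log n-C .$$
Take expectations and use (3) and (5). This gives $R_n=O(\log n)$. ∎

## 4. Proof of Theorem 1(b)

It remains to treat an informed Alice with $\lambda>0$. Put $\gamma=\min(h-H_-,\,H_+-h)$ and $\delta=\gamma/11$. All intervals below are half-open.

### An ideal process

Let $\mathcal I_0=[0,1)$. Split $\mathcal I_{t-1}$ in proportions $P(\cdot\mid Y_t)$, and let $\mathcal I_t$ be the piece labelled $X_t$. Write $\mathcal I_t(\xi)$ for the level-$t$ cell containing a point $\xi$.

Given the source, let $\Xi$ be uniform in $\mathcal I_n$. Given only $Y^n$, it is uniform in $[0,1)$.

Define a second nested sequence, starting from $\mathcal J_0=[0,1)$. Let $\xi_t$ be the left endpoint of $\mathcal J_t$. Put $t'=\max(0,2t-n)$ and
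$$\hat S_t=\log|\mathcal J_t|-\log|\mathcal I_{t'}(\xi_t)|+(t-t')h .$$
Let $p_{t+1}=p^+$ if $\hat S_t>4\delta(n-t)$, and $p_{t+1}=p^-$ otherwise. Split $\mathcal J_t$ in proportions $p_{t+1}$. The piece containing $\Xi$ is $\mathcal J_{t+1}$, and its label is $A^\circ_{t+1}$.

Given $(Y^n,A^\circ_1,\dots,A^\circ_t)$, the point $\Xi$ is uniform in $\mathcal J_t$. So $A^\circ_{t+1}$ has conditional law $p_{t+1}$. Put
$$S_t=\log\frac{|\mathcal J_t|}{|\mathcal I_t|}=\sum_{j\le t}\big(\imath_j+\log p_j(A_j^\circ)\big).$$
By (1),
$$\mathbb E\sum_tU(p_t)=nw-\lambda\,\mathbb ES_n.\tag{6}$$

### Control of the reserve

Let $\mathcal E_m$ be the event that the following hold for all $0\le s\le t\le n-m$.

(i) $\big|\sum_{j=s+1}^t(\imath_j-h)\big|+\big|\sum_{j=s+1}^t(\log p_j(A_j^\circ)+H(p_j))\big|\le\delta(n-s)$.

(ii) $\Xi$ is at distance more than $e^{-\delta(n-t)}|\mathcal I_{t'}|$ from the endpoints of $\mathcal I_{t'}$.

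Apply Azuma's inequality separately to the two sums, and use that $\Xi$ is conditionally uniform in $\mathcal I_{t'}$. A union bound gives $\mathbb P(\mathcal E_m^c)\le Ce^{-cm}$.

We claim that on $\mathcal E_m$, for $m\ge2h/\delta$ and $t\le n-m$,
$$S_t\le8\delta(n-t),\qquad|\hat S_t-S_t|\le2\delta(n-t).\tag{7}$$
Both hold at $t=0$. For the induction step, let $s<t$ be the last time with $\hat S_s\le4\delta(n-s)$. Then $S_s\le6\delta(n-s)$, and steps $s+2,\dots,t$ use $p^+$. By (i),
$$S_t\le7\delta(n-s)+h-\gamma(t-s-1)\le7\delta(n-t)+2h\le8\delta(n-t).$$

Note that $n-t'\le2(n-t)$. If $t'>0$, then $t-t'=n-t$, and
$$\log\frac{|\mathcal J_t|}{|\mathcal I_{t'}|}=S_t-\sum_{j=t'+1}^t\imath_j\le(10\delta-h)(n-t)\le-\delta(n-t).$$
So (ii) gives $\xi_t\in\mathcal I_{t'}$. This inclusion is trivial if $t'=0$. Hence $S_t-\hat S_t=\sum_{j=t'+1}^t(\imath_j-h)$, and (i) completes the proof of (7).

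The increments of $S$ are bounded, so (7) gives $S_n\le Cm$ on $\mathcal E_m$. Therefore
$$\mathbb ES_n\le C.\tag{8}$$

### The actual strategy

At stage $t$, Alice plays the value that $A_t^\circ$ would take if $\Xi$ were the left endpoint of $\mathcal I_t$. She can compute this because she is informed. If $\mathcal I_t\subseteq\mathcal J_t$, then $A_t=A_t^\circ$. Since $\Xi$ is conditionally uniform in $\mathcal J_t$,
$$\mathbb P(\mathcal I_t\not\subseteq\mathcal J_t,\ S_t\ge x)\le2e^{-x}.$$

Suppose $p^+$ has been used by step $t$, and let $s<t$ be the last time with $\hat S_s>4\delta(n-s)$. On $\mathcal E_{n-t}$, with $n-t\ge 2h/\delta$, (i) and (7) give $S_t\ge\delta(n-t)-C$.

If $p^+$ has not been used, then $S_t\ge\gamma t/2$ outside an event of probability $Ce^{-ct}$. If moreover $p^-$ is pure, then $\mathcal J_t=[0,1)$. Together these facts give
$$\mathbb P(A_t\ne A_t^\circ)\le C\big(e^{-ct}+e^{-c(n-t)}\big),\tag{9}$$
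and the first term can be omitted when $p^-$ is pure.

We must also check that early discrepancies give Bob no lasting information. If $p^-$ is pure, put $t_0=0$. Otherwise $|\mathcal J_{t-1}|\le e^{-c(t-1)}$, whereas $|\mathcal I_s|\ge e^{-Cs}$. In that case put $t_0=\lfloor\varepsilon t\rfloor$ for a small constant $\varepsilon>0$.

In both cases $\mathcal J_{t-1}\subseteq\mathcal I_{t_0}$ outside an event of probability $Ce^{-ct}$. When this inclusion holds, $X^{t_0}$ and hence $A^{t_0}$ can be read off from $(Y^n,\xi_{t-1})$.

Now sum (9) over stages $t_0+1,\dots,t$. Outside an event of probability $C(e^{-ct}+e^{-c(n-t)})$, we have $A_t=A_t^\circ$, and $B_t$ equals a fixed function of $(Y^n,A_1^\circ,\dots,A^\circ_{t-1})$. Consequently
$$\mathbb Eu_t\ge\mathbb EU(p_t)-C\big(e^{-ct}+e^{-c(n-t)}\big).$$
Summing over $t$ and using (6) and (8) gives $R_n=O(1)$. ∎

## 5. Theorem 2: upper bounds

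We use the following standard fact.

**Fact M.** For each $n$, let $(\Gamma_t)_{t\le n}$ be a martingale starting at $0$. Suppose the increments have uniformly bounded conditional fourth moments. Let $\langle\Gamma\rangle_n$ be the sum of their conditional variances. If the distance from $\langle\Gamma\rangle_n/n$ to $[a^2,b^2]$ tends to $0$ in probability, where $0\le a\le b$, then
$$a-o(1)\le\frac{\mathbb E\max_{0\le t\le n}\Gamma_t}{\sqrt{2n/\pi}}\le b+o(1).$$

To see this, continue the martingale with independent signs. By the martingale invariance principle [9], it converges to Brownian motion when rescaled and indexed by its conditional variance. The maximum of Brownian motion on $[0,a^2]$ has mean $a\sqrt{2/\pi}$. Doob's $L^2$ inequality gives uniform integrability.

### Couplings

A *coupling of length $\kappa$* is a kernel from $X^\kappa$ to $A^\kappa$ under which $A^\kappa$ is independent of $Y^\kappa$ and has law $p_1\otimes\dots\otimes p_\kappa$, with all $p_j\in\mathcal P^*$. Define $\nu\geq0$ by
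$$\nu^2=\frac1\kappa\operatorname{Var}\sum_{j\le\kappa}\big(\imath_j+\log p_j(A_j)\big).$$

**Proposition 6.** Every coupling gives $\limsup R_n/\sqrt n\le c_*\nu$.

The independent coupling, with $\kappa=1$ and $s(p_1)=s_-$, gives the general upper bound of Theorem 2. That bound equals the lower bound if $\sigma_2=0$ or $s_+=0$.

Suppose Alice is informed. Let $s$ be the point of $[s_-,s_+]$ nearest to $\sigma_2$. Choose $p_j\in\mathcal P^*$ with $\kappa^{-1}\sum_{j\le\kappa} s(p_j)^2\to s^2$. Given $Y^\kappa$, couple $X^\kappa$ with $A^\kappa\sim\bigotimes p_j$ so that $\sum\imath_j$ and $-\sum\log p_j(A_j)$ are quantile-coupled. Since $Y^\kappa$ is a function of $X^\kappa$, this is a coupling in the above sense.

Center both sums conditionally on $Y^\kappa$ and divide by $\sqrt\kappa$. Their conditional laws converge almost surely, together with their second moments, to $N(0,\sigma_2^2)$ and $N(0,s^2)$. Their quantile functions therefore converge in $L^2$. Bounded convergence gives
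$$\nu^2\to\sigma_1^2+(\sigma_2-s)^2=\sigma_1^2+d^2 .$$
This is the required upper bound for an informed Alice.

### Proof of Proposition 6

Fix the coupling and some $p^*\in\mathcal P^*$. Constants may now depend on them. For large $n$, put
$$L=\kappa\lceil n^{0.75}\rceil,\quad D=\kappa\lceil n^{0.4}\rceil,\quad\ell=\lceil n^{0.41}\rceil,\quad N=\lfloor n/L\rfloor-1,\quad K=\log^2n .$$
Cut the source into $N$ consecutive pairs of blocks, followed by a final block. Each pair consists of a main block of length $L$ and a short block of length $\ell$.

Alice plays a fixed action for $2\ell$ stages, and then plays $N$ rounds. Round $k$ ends at time $2\ell+k(L+\ell)+W_k$, where $W_0=0$ and $W_k\ge0$ is defined below. So when a round starts, she has seen at least $2\ell\ge D+\kappa$ symbols of its main block.

**Main part of round $k$.** Use the following design on the main block.

- Start with $r_0=D$.
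- Take $(L-D)/\kappa$ steps whose kernel is the coupling. Each reads $\kappa$ symbols and outputs the next $\kappa$ actions.
- End with a *tail* of $2D$ plain steps of law $p^*$, which read nothing.

Alice abandons the tail as soon as the sum of $u-w$ over it falls below $-n^{0.21}$. The main part lasts $L+\Delta_k$ stages, where $|\Delta_k|\le D$.

**Correction part of round $k$.** Put
$$z_k=\max(0,-W_{k-1}-\Delta_k)\le D,\qquad W_k=W_{k-1}+\Delta_k+z_k .$$
Alice has now seen the whole short block. She uses a plain design on it with $r_0=\ell$ and $\ell+z_k$ steps. The first $\lceil(hz_k+n^{0.22})/(h-H(p^-))\rceil$ steps have law $p^-$, and the rest have law $p^*$.

The mean reserve is always at least $n^{0.22}$. By (1), these steps satisfy
$$\sum(U(p_t)-w)=-\lambda_-hz_k-O(n^{0.22}).$$

**Final part.** Since $W_N\le ND$, between $L/2$ and $2L$ stages remain. Use a plain design on the final block with $r_t=2\ell+W_N+t$. If $\lambda_+>0$, the first $\lfloor hW_N/(H(p^+)-h)\rfloor$ steps have law $p^+$. All other steps have law $p^*$.

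The mean reserve is always at least $2\ell h$, and
$$\sum(U(p_t)-w)\ge\lambda_+hW_N-C .$$

**Payoff.** Draw independent codes for each main block, for each pair $(k,z_k)$, and for each possible value of $W_N$. There are polynomially many codes. Call a quantity *negligible* if it is bounded, uniformly over Bob's strategies, by a function of the codes whose mean is $O(n^{-a})$ for every $a$. The sum of all the $\beta(f)$ is negligible.

Outside the tails, the mean reserves exceed their fluctuations by a power of $n$:

| Part | Mean reserve at least | Square root of length |
|---|---|---|
| Coupled steps | $hn^{0.4}$ | $O(n^{0.375})$ |
| Correction | $n^{0.22}$ | $O(n^{0.205})$ |
| Final | $2hn^{0.41}$ | $O(n^{0.375})$ |

By Hoeffding's inequality, the reserve falls below $K$ in these parts with negligible probability.

The event that a particular code is used lies in its $\mathcal G_0$. Multiply the indicator of this event by the average of $u(A,B)-u(p,B)$ over the stages of a step, where $p$ is the prescribed law at each stage. The result is a test. For coupled steps, this uses that the ideal law is a product.

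By (3), the expected payoff outside the tails is at least $\mathbb E\sum U(p_t)$, up to a negligible error. Each tail loses at most $n^{0.21}+1$ relative to $w$ per stage. With $Z=\sum z_k$, we get
$$nw-\mathbb E\sum u_t\le\lambda_-h\,\mathbb EZ-\lambda_+h\,\mathbb EW_N+O(n^{0.47})+\text{negligible}.\tag{10}$$

**Durations.** Let $Dh+\zeta_k$ be the reserve after the coupled steps of round $k$. It depends only on the source and the code. Outside an event of negligible probability, $|\zeta_k|\le n^{0.39}$, and for every $j\le2D$ the reserve after $j$ tail steps is within $n^{0.21}$ of $(D-j)h+\zeta_k$.

Under the ideal law, Azuma's inequality shows that the tail is abandoned with probability at most $2De^{-cn^{0.02}}$. By (4), it is abandoned at or before step $\theta$ with negligible probability. So, outside an event of negligible probability,
$$h\Delta_k\ge\zeta_k-O(n^{0.21})\quad\text{for all }k.$$

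The recursion for $W_k$ gives
$$Z=\max_{0\le k\le N}\Big(-\sum_{i\le k}\Delta_i\Big),\qquad W_N=Z+\sum_{i\le N}\Delta_i .$$
The right side of (10) is therefore at most
$$(\lambda_--\lambda_+)\,\mathbb E\max_{0\le k\le N}\Big(-\sum_{i\le k}\zeta_i\Big)-\lambda_+\mathbb E\sum_{i\le N}\zeta_i+O(n^{0.47})+\text{negligible}.$$
This bound does not depend on Bob.

Average the bound over the codes. Each $\zeta_i$ becomes a sum of independent, bounded, centered terms. Of these, $D$ are copies of $\imath-h$, and $(L-D)/\kappa$ have variance $\kappa\nu^2$. In particular, the second expectation vanishes.

By Doob's inequality, terms of the first kind contribute $O(\sqrt{ND})=o(\sqrt n)$ to the expected maximum. There are at most $n/\kappa$ terms of the second kind in total. By Fact M, they contribute at most $(\nu+o(1))\sqrt{2n/\pi}$. Some choice of codes does at least as well as the average. ∎

## 6. Theorem 2: lower bound

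We use a pathwise form of the entropy argument of [1–3]. Fix strategies for both players. Let $p_t$ and $q_t$ be the conditional laws of $A_t$ and $B_t$ given $(Y^t,A^{t-1},B^{t-1})$.

A possible history $(x^t,y^t,a^t,b^t)$ has probability $P(x^t,y^t)\prod q_j(b_j)$. Its projection $(y^t,a^t,b^t)$ has probability $P(y^t)\prod p_j(a_j)q_j(b_j)$. Hence
$$V_t:=\sum_{j\le t}\big(\imath_j+\log p_j(A_j)\big)\ge0,\qquad\mathbb EV_n=\mathbb E\sum_t\big(h-H(p_t)\big).\tag{11}$$
In the non-causal game, (11) holds at $t=n$ if $p_t$ and $q_t$ are also conditioned on $Y^n$.

Let Alice play optimally, and let Bob best-respond to $p_t$ at every stage. Then $R_n\ge\mathbb E\sum(w-U(p_t))$. Concavity of $\Phi$ gives
$$w-U(p)\ge\lambda_+(h-H(p))+(\lambda_--\lambda_+)\max(0,h-H(p)).\tag{12}$$

Define
$$M_t=-\sum_{j\le t}\big(\log p_j(A_j)+H(p_j)\big),\quad I^1_t=\sum_{j\le t}\big(\mathbb E[\imath_j|Y_j]-h\big),\quad I_t^2=\sum_{j\le t}\big(\imath_j-\mathbb E[\imath_j|Y_j]\big).$$
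By (11), $\sum_{j\le t}(h-H(p_j))\ge M_t-I^1_t-I_t^2$.

Write $\mathsf m(\Gamma)=\mathbb E\max_{0\le t\le n}\Gamma_t/\sqrt{2n/\pi}$. This functional is subadditive. Summing (12) and using $\mathbb EV_n\geq0$ yields
$$R_n\ge c_*\sqrt n\ \mathsf m(M-I^1-I^2).\tag{13}$$

Put $\bar\lambda=(\lambda_-+\lambda_+)/2$. The continuous function $g(p)=w+\bar\lambda(H(p)-h)-U(p)$ is nonnegative and vanishes exactly on $\mathcal P^*$. By (11) and Section 5,
$$\mathbb E\sum_t g(p_t)\le R_n=o(n).$$
By compactness, the expected average distance of $s(p_t)^2$ from $[s_-^2,s_+^2]$ tends to zero.

For fixed $\alpha$, the processes $\pm M+\alpha I^1$ are martingales for $\mathcal F_t=\sigma(Y^t,A^t,B^t)$. The increment of $M$ is centered even given $(\mathcal F_{t-1},Y_t)$. So their conditional variances are $\mathbb E[s(p_t)^2\mid\mathcal F_{t-1}]+\alpha^2\sigma_1^2$. Their conditional fourth moments are bounded, because $x\log^4x$ is bounded on $(0,1]$. Fact M gives, up to $o(1)$ terms,
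$$\sqrt{s_-^2+\alpha^2\sigma_1^2}\le\mathsf m(\pm M+\alpha I^1)\le\sqrt{s_+^2+\alpha^2\sigma_1^2},\qquad\mathsf m(\pm I^2+\alpha I^1)=\sqrt{\sigma_2^2+\alpha^2\sigma_1^2}.$$

Subadditivity gives two lower bounds:
$$\mathsf m(M-I^1-I^2)\ge\mathsf m(M-\alpha I^1)-\mathsf m\big(I^2-(\alpha-1)I^1\big),$$
$$\mathsf m(M-I^1-I^2)\ge\mathsf m(-I^2-\alpha I^1)-\mathsf m\big(-M-(\alpha-1)I^1\big).$$

- If $\sigma_2<s_-$, use the first with $\alpha=s_-/d$.
- If $\sigma_2>s_+$, use the second with $\alpha=\sigma_2/d$.
- If $d=0$, use the first, and let $\alpha\to\infty$ after $n\to\infty$.

In each case $\liminf\mathsf m(M-I^1-I^2)\ge\sqrt{\sigma_1^2+d^2}$. With (13), this completes the proof of Theorem 2. ∎

**The non-causal game.** Here (11) gives $\mathbb E[\sum(h-H(p_t))\mid Y^n]\ge-I_n^1$. By (12), the total loss is at least $(\lambda_--\lambda_+)\mathbb E\max(0,-I_n^1)$. This has order $\sqrt n$ whenever $\sigma_1>0$.

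## 7. Proof of Theorem 3

The idea is that a small loss forces Alice to learn $\sum\imath_t$ accurately. Bob can arrange that all information she obtains from his actions costs her a proportional amount.

Put $\lambda=1/(4\log2)$. For a mixed action $p$, let $\rho=p(1)+p(2)$ and $\delta=p(1)-p(2)$. Define Bob's response by
$$q(1)=\frac{1-\delta}2,\qquad q(2)=\frac{1+\delta}2.$$
Then $u(p,q)=\frac14+\frac\rho4-\frac{\delta^2}2$.

Let $h_2$ be the binary entropy function. The standard inequality $h_2(x)\ge4x(1-x)\log2$, together with $|\delta|\le\rho$, gives
$$\rho\big(\log2-h_2(p(1)/\rho)\big)\le\frac{\delta^2}\rho\log2,\qquad\frac{\delta^2}\rho\le\delta^2+\rho(1-\rho)\le\delta^2+\lambda h_2(\rho).\tag{14}$$
These terms are read as zero when $\rho=0$. Since $H(p)=h_2(\rho)+\rho h_2(p(1)/\rho)$, it follows that
$$\tfrac14+\lambda H(p)-u(p,q)\ge\tfrac34\lambda h_2(\rho)+\tfrac14\delta^2.\tag{15}$$

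In particular, $U(p)\le\frac14+\lambda H(p)$. Equality holds at row $0$ and at the uniform distribution on $\{1,2\}$. Thus $\Phi(x)=\frac14+\lambda x$ on $[0,\log2]$, and Theorem 1 gives $R_n=O(\log n)$.

For the lower bound, fix any strategy of Alice. At each stage, let Bob play the above response $q_t$ to $p_t$. Let $R=nw-\mathbb E\sum u_t$. By (11) and (15),
$$\mathbb EV_n+\mathbb E\sum_t\big(h_2(\rho_t)+\delta_t^2\big)\le CR.\tag{16}$$

**Step 1: Alice's actions estimate $\sum\imath_t$.** Let $\chi=\#\{t:A_t\ne0\}$. Then
$$\sum_t\imath_t-\chi\log2=V_n+\Theta-\Lambda,$$
where
$$\Theta=-\sum_{t:A_t\ne0}\log\rho_t-\sum_{t:A_t=0}\log(1-\rho_t),\qquad\Lambda=\sum_{t:A_t\ne0}\log\frac{2p_t(A_t)}{\rho_t}.$$
Both $V_n$ and $\Theta$ are nonnegative, and $\mathbb E\Theta=\mathbb E\sum h_2(\rho_t)$. By (14) and (16), $\mathbb E\Lambda\le CR$.

Successive conditioning gives $\mathbb Ee^{-\Lambda}\le1$. So the negative part of $\Lambda$ has mean at most $1$, and
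$$\mathbb E\Big|\sum_t\imath_t-\chi\log2\Big|\le C(R+1).$$
By Markov's inequality, the event
$$E=\Big\{\big|\textstyle\sum_t\imath_t-\chi\log2\big|\le2C(R+1)\Big\}$$
has probability at least $1/2$.

**Step 2: this is unlikely without information from Bob.** Let $\mathbb P_0$ be the law of play when Alice keeps her strategy and Bob plays independently and uniformly. Under $\mathbb P_0$, the sequence $B^n$ is independent of the source, and $\chi$ is a function of $(X^n,B^n)$.

Some symbol $x_0$ has $\operatorname{Var}(\imath\mid X=x_0)>0$. It occurs at least $cn$ times, outside an event of exponentially small probability. Condition on $X^n$, $B^n$, and the $Y_t$ at all other positions. The Berry–Esseen theorem then gives
$$\mathbb P_0(E)\le C(R+1)/\sqrt n.\tag{17}$$

If Alice ignores Bob's actions, then $\mathbb P(E)=\mathbb P_0(E)$. Hence $R=\Omega(\sqrt n)$, which is the second assertion of the theorem.

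**Step 3: information is costly.** For a general strategy, the chain rule for relative entropy and (16) give
$$D(\mathbb P\,\|\,\mathbb P_0)=\mathbb E\sum_t\Big(\log2-h_2\big(\tfrac{1+\delta_t}2\big)\Big)\le(\log2)\,\mathbb E\sum_t\delta_t^2\le CR .$$
Data processing gives $D(\mathbb P\|\mathbb P_0)\ge\mathbb P(E)\log(1/\mathbb P_0(E))-\log2$. By Step 1 and (17),
$$CR+\log2\ge\frac12\log\frac{\sqrt n}{C(R+1)}.$$
Therefore $R\ge c\log n$ for large $n$, uniformly over Alice's strategies.

The argument uses (11) only at $t=n$, so it also applies to the non-causal game. ∎
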